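\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Zone diagrams]{Zone diagrams in a smooth Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Zone diagram, distance trisector, distance function,
smooth norm, faces of a convex body}
\subjclass[2020]{Primary 52A21; Secondary 46B20, 47H10, 68U05}

\begin{abstract}
Consider a smooth norm on $\R^n$ and a family of closed sites
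whose mutual distances are bounded away from zero.
A zone diagram assigns to each site a region, made of the points
which are at least as close to that site as to all the other regions.
Kawamura, Matou\v{s}ek and Tokuyama proved that there is exactly one
zone diagram if the norm is also strictly convex, and they
conjectured that strict convexity can be dropped.
We show that this is true for $n=2$ and false for every $n\geq 3$.
More precisely, we prove existence and uniqueness whenever all the
proper faces of the unit ball have dimension $0$ or $n-1$.
On the other hand, for every $k$ with $1\leq k\leq n-2$ we exhibit
a smooth norm whose unit ball has only proper faces of dimension
$0$ and $k$, together with two unbounded closed sites at positive
distance which admit two different zone diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Zone diagrams are an implicit variant of Voronoi diagrams, and they
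have been studied both in computational geometry and in fixed point
theory. We refer to \cite{AMT1, AMT2} for point sites in the
Euclidean plane, to \cite{AK} for polygonal norms, to \cite{RR} for
abstract spaces, to \cite{KMT, KRR} for normed spaces, to
\cite{IKMRT} for the related notion of distance $k$-sector, and to
\cite{Re} for questions of approximation.

The setting of this paper is a Minkowski space, that is, $\R^n$ with
a norm $\|\cdot\|$, where $n\geq 2$. Let $(P_i)_{i\in I}$ be a family
of at least two nonempty closed sets, called \textsl{sites}, such that
\begin{equation}\label{f:sep}
\varepsilon := \inf_{i\neq j}\dist(P_i,P_j) > 0 .
\end{equation}
A \textsl{zone diagram} is a family of sets $(Z_i)_{i\in I}$ solving
the system
\begin{equation}\label{f:zone}
Z_i = \Big\{\xi\in\R^n;\
\dist(\xi,P_i)\leq \dist\Big(\xi,\bigcup_{j\neq i} Z_j\Big)\Big\},
\qquad i\in I .
\end{equation}
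If on the right-hand side the regions $Z_j$ are replaced by the
sites $P_j$, one obtains the Voronoi diagram. In (\ref{f:zone})
each region depends on the others, so that neither existence nor
uniqueness is evident.

Asano, Matou\v{s}ek and Tokuyama \cite{AMT2} proved both properties
for finitely many points in the Euclidean plane. Reem and Reich
\cite{RR} showed that two sites have at least one zone diagram in
any metric space. The most general uniqueness result known to us is
due to Kawamura, Matou\v{s}ek and Tokuyama
\cite[Theorem~1.2]{KMT}: finitely many closed sites satisfying
(\ref{f:sep}) have exactly one zone diagram, provided that the norm
is smooth and strictly convex. They showed by an example that
smoothness cannot be omitted. Concerning the other hypothesis, they
wrote that they ``suspect that the assumption of rotundity in
Theorem~1.2 can be dropped'', and they confirmed this for two
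one-point sites in the plane \cite[Theorem~1.3]{KMT}.

We settle this conjecture in every dimension. The answer has a
positive part and a negative part, and both are expressed in terms
of the faces of the unit ball $K$.

For the positive part we assume that the norm is smooth and that
every proper face of $K$ has dimension $0$ or $n-1$. We prove that
every family of sites satisfying (\ref{f:sep}) then has exactly one
zone diagram (see Theorem~\ref{t:uniq}). In the plane the condition
on the faces is automatic, so the conjecture holds for $n=2$
(see Corollary~\ref{c:plane}).

As in \cite{AMT2, KMT}, we compare a lower and an upper bound for
all the zone diagrams. We also take from \cite{KMT} the idea of
passing from a point where the two bounds differ to another such
point. In \cite{KMT} this step rests on a cone lemma: a region
contains a cone around each segment joining one of its points to a
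nearest point of the site. Without strict convexity such a segment
may lie on the boundary of the region. We show that there is still
a solid cone \textsl{on one side} of the segment
(see Proposition~\ref{p:cone}). This is enough, once the difference
between the two bounds is measured by a distance function rather
than along the segment.

The negative part shows that no other dimension of the faces can be
allowed. For every $k$ with $1\leq k\leq n-2$ we give an explicit
smooth norm, whose unit ball has only proper faces of dimension $0$
and $k$, and two sites satisfying (\ref{f:sep}) with two different
zone diagrams (see Theorem~\ref{t:nonuniq}). In particular the
conjecture fails for all $n\geq 3$. For these norms the region of a
point can reduce, outside a small neighborhood of that point, to a
thin fin. We arrange infinitely many fins along a helix, so that
the length of each one is controlled by the tip of the next one.

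The sites of this example are unbounded, as is allowed in
\cite[Theorem~1.2]{KMT}. We do not decide whether uniqueness can
fail for compact sites and a smooth norm.

\section{Notation and preliminaries}

\subsection{Basic notation}
We write $\pscal{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean
scalar product and norm. The symbol $\dist$ always refers to the
norm $\|\cdot\|$, whose closed unit ball is $K$.
For nonempty sets $A,B\subseteq\R^n$ we put
\[
\dom(A,B) = \{\xi\in\R^n;\ \dist(\xi,A)\leq\dist(\xi,B)\}.
\]
This is a closed set containing $A$, and it decreases when $B$
increases. For two families of sets, $A\preceq B$ means that
$A_i\subseteq B_i$ for every $i\in I$.

\subsection{Convex geometry}
The norm is \textsl{smooth} if it is differentiable in
$\R^n\setminus\{0\}$. In this case we denote by $f_\xi$ its
differential at $\xi\neq 0$. It is the only linear functional such
that
\begin{equation}\label{f:supp}
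f_\xi(\xi) = \|\xi\|,\qquad
f_\xi(\xi')\leq\|\xi'\|\quad\forall \xi'\in\R^n ,
\end{equation}
and the map $\xi\mapsto f_\xi$ is continuous and positively
$0$-homogeneous (see \cite[Chap.~1]{Sch}).
For $e\in\partial K$ we set
\[
T_e = \ker f_e,\qquad F_e = \{u\in K;\ f_e(u) = 1\}.
\]
The uniqueness in (\ref{f:supp}) gives
\begin{equation}\label{f:sameface}
u,e\in\partial K,\quad f_u(e) = 1
\qquad\Longrightarrow\qquad f_u = f_e,\quad u\in F_e .
\end{equation}

A \textsl{face} of $K$ is a convex set $F\subseteq K$ such that
$u,u'\in K$ and $(u+u')/2\in F$ imply $u,u'\in F$. It is
\textsl{proper} if it is neither empty nor equal to $K$. The sets
$F_e$ are proper faces, and a face of a face is a face
(see \cite[\S 2.1]{Sch}).
In Sections~\ref{s:cone} and~\ref{s:uniq} we work under the
following assumption:
\begin{equation}\label{f:hyp}
\begin{gathered}
\textrm{the norm is smooth, and every proper face of $K$}\\
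\textrm{has dimension $0$ or $n-1$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:mid}
Assume $(\ref{f:hyp})$, and let $e\in\partial K$ be such that
$F_e\neq\{e\}$. Then the midpoint of any two distinct points of
$F_e$ is an interior point of $F_e$ relative to the hyperplane
$\{f_e = 1\}$.
\end{lemma}

\begin{proof}
Otherwise, within that hyperplane, $F_e$ has a supporting affine
subspace of dimension $n-2$ through the midpoint. Its intersection
with $F_e$ is a face of $K$ containing the two given points.
The dimension of this face lies between $1$ and $n-2$, against
(\ref{f:hyp}).
\end{proof}

\subsection{Zone diagrams}
In this subsection the norm is arbitrary. Let $P=(P_i)_{i\in I}$ be
sites satisfying (\ref{f:sep}), and let $d_i = \dist(\cdot,P_i)$.
For $A\succeq P$ define the family $\Dom A\succeq P$ by
\[
(\Dom A)_i = \dom\Big(P_i,\bigcup_{j\neq i}A_j\Big).
\]
The map $\Dom$ reverses the order $\preceq$, and its fixed points
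are the zone diagrams. The next two lemmas are known (see
\cite[Lemma~5.1]{AMT2}, \cite[Theorem~5.5]{RR} and
\cite[\S 2]{KMT}). We include the proofs, since we need the
maximality of $S$ in the form given by Tarski's argument \cite{Ta}.

\begin{lemma}\label{l:double}
There is a unique pair of families $R$, $S$ with
$P\preceq R\preceq S$ such that
\begin{itemize}
\item[(i)] $R = \Dom S$ and $S = \Dom R$;
\item[(ii)] if $P\preceq L\preceq\Dom(\Dom L)$, then $L\preceq S$.
\end{itemize}
Every zone diagram $Z$ satisfies $R\preceq Z\preceq S$.
If $I=\{1,2\}$, then $(R_1,S_2)$ and $(S_1,R_2)$ are zone diagrams.
\end{lemma}

\begin{proof}
The map $\Phi = \Dom\circ\Dom$ preserves the order. Let $S$ be the
componentwise union of all the families $L$ with
$P\preceq L\preceq\Phi L$, among which is $P$ itself. Then
$S\preceq\Phi S$. Hence $\Phi S$ is one of these families, and so
$S=\Phi S$. The family $R=\Dom S$ is fixed by $\Phi$ as well, so that
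$R\preceq S$. Properties (i) and (ii) hold, and they determine the
pair. If $Z=\Dom Z$, then $Z\preceq S$ by (ii), and therefore
$R\preceq\Dom Z = Z$. The last assertion follows from (i).
\end{proof}

\begin{defin}[Extremal pair]
We call $(R,S)$ the \textsl{extremal pair} of the sites.
\end{defin}

\begin{lemma}\label{l:basic}
The extremal pair has the following properties.
\begin{itemize}
\item[(i)] $\dist(P_i,S_j)\geq\varepsilon/2$ for $i\neq j$.
\item[(ii)] If $d_i(\xi)\leq\varepsilon/4$, then $\xi\in R_i$.
\item[(iii)] If $b\in S_i$, $p\in P_i$ and $\|b-p\|=d_i(b)$, then
the segment $[p,b]$ lies in $S_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\in P_i$ and $y\in S_j$. Since $p\in R_i$, we have
$d_j(y)\leq\|y-p\|$, whence
$\varepsilon\leq d_j(p)\leq 2\|y-p\|$. This proves (i), and (ii)
follows from (i) and $R=\Dom S$. In (iii), for $\xi\in[p,b]$ and
$y\in R_j$ with $j\neq i$, we have
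\[
\|\xi-y\|\geq\|b-y\|-\|b-\xi\|\geq\|b-p\|-\|b-\xi\|
=\|\xi-p\|\geq d_i(\xi). \qedhere
\]
\end{proof}

\section{A one-sided cone property}\label{s:cone}

In this section we assume (\ref{f:hyp}). Our aim is to thicken the
segment of Lemma~\ref{l:basic}(iii) near its endpoint $b$. We begin
with an infinitesimal statement. By a \textsl{ball of} $T_e$ we mean
a relatively open ball of this subspace, with finite positive
radius. It need not contain the origin.

\begin{lemma}\label{l:inf}
Let $e\in\partial K$ and $\eta>0$. There exist a neighborhood $V$ of
$e$ in $\partial K$ and a ball $W$ of $T_e$ such that
\begin{equation}\label{f:inf}
f_u(\nu) - f_v(\nu)\leq 1 - f_u(v)
\end{equation}
for every $\nu\in W$, every $v\in V$ and every $u\in\partial K$ with
$\|u-e\|\geq\eta$.
\end{lemma}

\begin{proof}
Let $A=\{u\in\partial K;\ \|u-e\|\geq\eta\}$, which is a compact set.

Suppose first that $F_e=\{e\}$. By (\ref{f:sameface}) and
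compactness, there are $\mu>0$ and a neighborhood $V$ of $e$ such
that $1-f_u(v)\geq\mu$ for $u\in A$ and $v\in V$. Then (\ref{f:inf})
holds for $\|\nu\|<\mu/2$.

Suppose now that $F_e\neq\{e\}$. We estimate the two terms on the
left-hand side of (\ref{f:inf}) separately.

\smallskip\noindent
\textsl{Claim 1.} If $v\in\partial K$ is close enough to $e$ and
$\nu\in T_e$ is small enough, then $f_u(\nu)\leq 1-f_u(v)$ for every
$u\in A$.

\smallskip\noindent
If not, there are sequences $v_l\to e$ in $\partial K$,
$\nu_l\to 0$ in $T_e$ and $u_l\to u$ in $A$ such that
\begin{equation}\label{f:contr}
f_{u_l}(\nu_l) > 1-f_{u_l}(v_l)\geq 0 .
\end{equation}
In the limit $f_u(e)=1$, so that $u\in F_e\setminus\{e\}$ by
(\ref{f:sameface}). Put $m_l=(u_l+v_l)/2$ and
$\lambda_l=f_e(m_l)$. Then $\lambda_l\leq 1$ and $\lambda_l\to 1$.
The points $m_l/\lambda_l+\nu_l$ lie in the hyperplane $\{f_e=1\}$
and converge to $(u+e)/2$. By Lemma~\ref{l:mid} they belong to $K$
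for large $l$. Since $f_{u_l}(m_l)\geq 0$, we get
\[
f_{u_l}(\nu_l)\leq 1-\frac{f_{u_l}(m_l)}{\lambda_l}
\leq 1-f_{u_l}(m_l) = \frac{1-f_{u_l}(v_l)}{2},
\]
which is incompatible with (\ref{f:contr}).

\smallskip\noindent
\textsl{Claim 2.} There is a ball $W'$ of $T_e$ such that
$f_v\geq 0$ on $W'$ for every $v\in\partial K$ close enough to $e$.

\smallskip\noindent
By Lemma~\ref{l:mid} we can choose $m\in F_e$ and $c>0$ such that
$m+\nu\in F_e$ whenever $\nu\in T_e$ and $\|\nu\|\leq 2c$. Let $W'$
be the ball of $T_e$ with center $e-m$ and radius $c$. For $v$ close
to $e$ we have $0<f_e(v)\leq 1$ and $\|v/f_e(v)-e\|\leq c$. Hence
$v/f_e(v)-\nu\in F_e$ for every $\nu\in W'$. Applying $f_v$ we obtain
$f_v(\nu)\geq 1/f_e(v)-1\geq 0$.

\smallskip
The two claims give (\ref{f:inf}), with $W$ a sufficiently small
positive multiple of $W'$.
\end{proof}

\begin{prop}[One-sided cone]\label{p:cone}
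Let $e\in\partial K$ and $\eta>0$. There exist a neighborhood $V$ of
$e$ in $\partial K$, a ball $W$ of $T_e$ and a number $\beta_0>0$
with the following property. If
\[
w=e'+\tau\nu,\qquad e'\in V,\quad \nu\in W,\quad \tau\in[0,1],
\]
and if $z\in\R^n$ satisfies $\|z\|\geq 1$ and $\|z-e'\|\geq\eta$,
then
\begin{equation}\label{f:cone}
\|z-\beta w\|\geq\|e'-\beta w\|\qquad\forall\beta\in[0,\beta_0].
\end{equation}
\end{prop}

\begin{proof}
Let $V_0$ and $W_0$ be given by Lemma~\ref{l:inf} with $\eta/4$ in
place of $\eta$, and let $W=\frac12 W_0$. Put
\[
\lambda(\beta)=\|e'-\beta w\|,\qquad
v(\beta)=\frac{e'-\beta w}{\lambda(\beta)} .
\]
Since $W$ is bounded, we can choose $V$ and $\beta_0<1$ so small
that, for all the admissible $e'$, $\nu$, $\tau$ and all
$\beta\in[0,\beta_0]$,
\[
\tfrac12\leq\lambda(\beta)\leq 2,\qquad
v(\beta)\in V_0,\qquad \|v(\beta)-e\|<\eta/4 .
\]

The function $\phi(\beta)=\|z-\beta w\|-\lambda(\beta)$ is
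nonnegative at $0$. Assume that $\phi(\beta_1)<0$ for some
$\beta_1\leq\beta_0$, and let $\beta_*$ be the last zero of $\phi$
in $[0,\beta_1]$. For $\beta$ near $\beta_*$ the unit vector
$u(\beta)=(z-\beta w)/\|z-\beta w\|$ is well defined, and
\[
\|u(\beta_*)-v(\beta_*)\|=\frac{\|z-e'\|}{\lambda(\beta_*)}
\geq\frac{\eta}{2}.
\]
Therefore $\|u(\beta)-e\|>\eta/4$ in a right neighborhood of
$\beta_*$. We also have
\[
(1-\beta)\,w = (e'-\beta w)+\tau\nu = \lambda\,(v+\sigma\cdot 2\nu),
\qquad \sigma:=\frac{\tau}{2\lambda}\in[0,1].
\]
Since $2\nu\in W_0$, in that neighborhood (\ref{f:inf}) yields
\[
\begin{split}
\frac{1-\beta}{\lambda}\,\phi'
&= (f_v-f_u)(v+\sigma\cdot 2\nu)\\
&= 1-f_u(v)-\sigma\,\big(f_u(2\nu)-f_v(2\nu)\big)
\geq(1-\sigma)\,\big(1-f_u(v)\big)\geq 0 .
\end{split}
\]
This is impossible, because $\phi(\beta_*)=0$ and $\phi<0$ in
$(\beta_*,\beta_1]$.
\end{proof}

\begin{remark}
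If $F_e=\{e\}$, the ball $W$ is centered at the origin. We then
obtain a local form of the cone lemma of \cite[Lemma~4.2]{KMT}.
\end{remark}

\section{Uniqueness of the zone diagram}\label{s:uniq}

By Lemma~\ref{l:double}, existence and uniqueness both follow from
the equality $R=S$.

\begin{theorem}[Existence and uniqueness]\label{t:uniq}
Let the norm satisfy $(\ref{f:hyp})$. Then every family of nonempty
closed sites satisfying $(\ref{f:sep})$, finite or infinite, has
exactly one zone diagram.
\end{theorem}

\begin{proof}
Assume that $R\neq S$. Let us call a \textsl{gap} any pair $(i,b)$
with $b\in S_i\setminus R_i$. We say that $d_i(b)$ is its
\textsl{level} and that $\dist(b,R_i)>0$ is its \textsl{width}.
Let $s_*$ be the infimum of the levels of all the gaps. By
Lemma~\ref{l:basic}(ii) we have $s_*\geq\varepsilon/4$, and by
definition
\begin{equation}\label{f:below}
\xi\in S_i,\quad d_i(\xi)<s_*\qquad\Longrightarrow\qquad \xi\in R_i .
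\end{equation}
From (\ref{f:below}) and Lemma~\ref{l:basic}(iii), a gap of level
$s$ has width at most $s-s_*$.

\smallskip\noindent
\textsl{Step 1: gaps of almost maximal width.}
For every integer $l\geq 2$ let $\Gamma_l\in(0,1/l]$ be the supremum
of the widths of the gaps of level at most $s_*+1/l$. Choose a gap
$(i_l,b_l)$ whose level $s_l$ and width $\gamma_l$ satisfy
\[
s_l\leq s_*+1/l,\qquad \gamma_l\geq(1-1/l)\,\Gamma_l .
\]
To lighten the notation we write $i$ for $i_l$. Let $p_l$ be a point
of $P_i$ nearest to $b_l$, and let $e_l=(b_l-p_l)/s_l$. Along a
subsequence, $e_l\to e\in\partial K$.

Let $V$, $W$, $\beta_0$ be given by Proposition~\ref{p:cone} for this
$e$ and for $\eta=\varepsilon/(2s_*+2)$. If $y\in R_j$ with
$j\neq i$, the vector $z=(b_l-y)/s_l$ satisfies $\|z\|\geq 1$,
because $b_l\in S_i$. It also satisfies
$\|z-e_l\|=\|p_l-y\|/s_l\geq\eta$, by Lemma~\ref{l:basic}(i).
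Multiplying (\ref{f:cone}) by $s_l$, we conclude that for large $l$
\begin{equation}\label{f:inS}
b_l-\beta\,(e_l+\tau\nu)\in S_i
\qquad\forall\,\nu\in W,\ \tau\in[0,1],\ \beta\in[0,\beta_0 s_*].
\end{equation}

\smallskip\noindent
\textsl{Step 2: choice of a direction.}
The cone $\mathcal{C}=\{t(e+\nu);\ t>0,\ \nu\in W\}$ is open in
$\R^n$. Fix $\nu_*\in W$ and $c>0$ such that
$e+\nu_*+cK\subset\mathcal{C}$. Since the norm is smooth and
$f_e(\nu_*)=0$, we have $\|e+\tau\nu_*\|=1+o(\tau)$ as $\tau\to 0$.
Hence we can fix $\tau\in(0,1)$ such that
\begin{equation}\label{f:kappa}
\kappa:=\frac{1+c\,\tau}{\|v\|}>1,
\qquad\textrm{where } v=e+\tau\nu_* .
\end{equation}

\smallskip\noindent
\textsl{Step 3: a new gap.}
Define
\[
v_l=e_l+\tau\nu_*,\qquad
\lambda_l=\frac{(1-1/l)\,\gamma_l}{\|v_l\|},\qquad
\xi_l=b_l-\lambda_l v_l .
\]
For large $l$ we have $\xi_l\in S_i$ by (\ref{f:inS}), while
$\xi_l\notin R_i$ because $\|\xi_l-b_l\|<\gamma_l$. Since $R=\Dom S$,
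there are $j=j_l\neq i$ and $y_l\in S_j$ such that
\begin{equation}\label{f:closer}
\|\xi_l-y_l\|<d_i(\xi_l)\leq\|\xi_l-p_l\| .
\end{equation}
As $\xi_l\in S_i$ and $S=\Dom R$, the point $y_l$ is not in $R_j$.
Thus $(j,y_l)$ is a gap. Put $r_l=\|b_l-y_l\|$. From $y_l\in S_j$ and
$b_l\in S_i$ we obtain, respectively,
\begin{gather}
s_*\leq d_j(y_l)\leq\dist(y_l,R_i)\leq r_l+\gamma_l ,
\label{f:level}\\
\dist(y_l,R_j)\geq\dist(b_l,R_j)-r_l\geq s_l-r_l .
\label{f:width}
\end{gather}
By (\ref{f:closer}) we have $r_l\leq s_l+2\gamma_l$. Together with
(\ref{f:level}), this shows that $r_l\to s_*$. Along a further
subsequence, $u_l:=(b_l-y_l)/r_l\to u\in\partial K$.

\smallskip\noindent
\textsl{Step 4: the direction of the new gap.}
We claim that
\begin{equation}\label{f:neg}
f_u(v)\leq -c\,\tau .
\end{equation}
Let $\nu\in W\cup\{0\}$ and $w=e+\nu$. Since $f_e(w)=1$, we have
$\|s_*e-\beta w\|<s_*$ for every sufficiently small $\beta>0$. Fix
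such a $\beta\leq\beta_0 s_*$. For large $l$ the point
$b_l-\beta(e_l+\nu)$ lies in $S_i$ by (\ref{f:inS}), and its distance
from $p_l$ is less than $s_*$. By (\ref{f:below}) it lies in $R_i$,
and so by (\ref{f:level}) its distance from $y_l$ is at least $s_*$.
Letting $l\to\infty$ we get
\[
\|s_*u-\beta w\|\geq s_* ,
\]
and letting $\beta\to 0$ we deduce that $f_u(w)\leq 0$.

Thus $f_u(e)\leq 0$, and $f_u\leq 0$ on $\mathcal{C}$. Since
$e+\nu_*+cu\in\mathcal{C}$, we have $f_u(e+\nu_*)\leq -c$. Now
(\ref{f:neg}) follows from $v=(1-\tau)e+\tau(e+\nu_*)$.

\smallskip\noindent
\textsl{Step 5: conclusion.}
Let $g_l=f_{\xi_l-p_l}$, so that $g_l\to f_e$. By (\ref{f:supp}) and
(\ref{f:closer}),
\[
r_l-\lambda_l f_{u_l}(v_l)=f_{u_l}(\xi_l-y_l)
\leq\|\xi_l-p_l\|=g_l(\xi_l-p_l)\leq s_l-\lambda_l\, g_l(v_l).
\]
Using (\ref{f:neg}) and $f_e(v)=1$, we find
\[
\liminf_{l\to\infty}\frac{s_l-r_l}{\gamma_l}
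\geq\frac{f_e(v)-f_u(v)}{\|v\|}\geq\kappa .
\]
Fix $\kappa'\in(1,\kappa)$. For large $l$ we have
$s_l-r_l\geq\kappa'\gamma_l$. By (\ref{f:level}) the gap $(j,y_l)$
has level at most $s_l$, and by (\ref{f:width}) it has width at least
$\kappa'\gamma_l$. Therefore
\[
\Gamma_l\geq\kappa'\gamma_l\geq\kappa'\,(1-1/l)\,\Gamma_l ,
\]
which is false for large $l$.
\end{proof}

\begin{cor}\label{c:plane}
For every smooth norm on $\R^2$, every family of nonempty closed
sites satisfying $(\ref{f:sep})$ has exactly one zone diagram.
\end{cor}

\begin{proof}
A proper face of a planar convex body has dimension $0$ or $1$.
\end{proof}

\begin{remark}[Distance trisectors]
A trisector of two sites $P_1$, $P_2$ is a pair of nonempty sets
$(C_1,C_2)$ such that $C_1$ is the set of points equidistant from
$P_1$ and $C_2$, and $C_2$ is the set of points equidistant from
$C_1$ and $P_2$. Every trisector is determined by a zone diagram of
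the two sites (see \cite[Proposition~2]{IKMRT} and the discussion
after it). Hence, under (\ref{f:hyp}), two closed sites at positive
distance have only one trisector.
\end{remark}

\section{Faces of intermediate dimension}

In this section we prepare the three ingredients of the
counterexample: the norm, a zone diagram with bounded regions, and a
sequence of segments in the plane.

From now on $n\geq 3$ and $1\leq k\leq n-2$. We write the points of
$\R^n$ as $\xi=(x,z)$, with $x\in\R^{n-k}$ and $z\in\R^k$, and we
call $x$ the \textsl{horizontal} and $z$ the \textsl{vertical}
component of $\xi$. The norm is the one with unit ball
\begin{equation}\label{f:K}
K=\big\{(x,z);\ |x|^2+25\,(|z|-1)_+^2\leq 1\big\},
\end{equation}
where $t_+=\max\{t,0\}$.

\begin{lemma}\label{l:norm}
The norm defined by $(\ref{f:K})$ is smooth, and every proper face of
$K$ has dimension $0$ or $k$. Moreover $\|(x,z)\|=N(|x|,|z|)$, where
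the function $N$ has the following properties.
\begin{itemize}
\item[(i)]
$\max\{a,\frac56 c\}\leq N(a,c)\leq\max\{a,c\}$. In particular
$N(a,c)=a$ for $c\leq a$, and $\frac12|\xi|\leq\|\xi\|\leq|\xi|$.
\item[(ii)]
$N(a,c)$ is strictly increasing in $a$.
\item[(iii)]
If $c>a$ and $0\leq c'<c$, then $N(a,c')<N(a,c)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function defining $K$ is even, convex and of class $C^1$, and its
gradient does not vanish on $\partial K$. Hence $K$ is the unit ball
of a smooth norm. On a segment contained in $\partial K$, both convex
functions $|x|^2$ and $(|z|-1)_+^2$ must be affine. Then $x$ and
$(|z|-1)_+$ are constant on the segment, and the second constant is
zero unless the segment is a point. So every proper face of positive
dimension is contained in a set $\{x\}\times\{|z|\leq 1\}$ with
$|x|=1$. This set is a Euclidean ball, so the face coincides with it.

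For $(a,c)\neq(0,0)$, the number $N(a,c)$ is the only zero of the
strictly decreasing function
\[
\lambda\mapsto a^2+25\,(c-\lambda)_+^2-\lambda^2,\qquad\lambda\geq 0 .
\]
At this zero $a\leq\lambda$ and $5(c-\lambda)\leq\lambda$. At
$\lambda=\max\{a,c\}$ the function is nonpositive, and it is negative
if $c>a$. This gives (i), and shows that $N(a,c)<c$ for $c>a$.
Properties (ii) and (iii) follow from the monotonicity of the
displayed expression with respect to $a$ and $c$.
\end{proof}

\begin{remark}
For $k=n-1$, formula (\ref{f:K}) defines a norm which satisfies
(\ref{f:hyp}) and is not strictly convex.
\end{remark}

The next lemma provides small obstacles, which will be used to
confine the region of a point to a fin. An obstacle cannot be made of
points of a single site, because its own region would spread too far.
It contains parts of both sites, which keep each other's regions
bounded.

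\begin{lemma}[Obstacles]\label{l:obst}
For every $\theta>0$ there exist two disjoint nonempty compact sites
$G_1$, $G_2$, a zone diagram $(Y_1,Y_2)$ of these sites, and a number
$\rho\in(0,\theta]$ such that
\begin{equation}\label{f:obst}
Y_1\cup Y_2\subseteq\{|\xi|\leq\theta\},\qquad
\{(x,0);\ |x|=\rho\}\subseteq Y_2\subseteq\{(x,z);\ |x|\leq\rho\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\pi/40$, and consider the subsets of the Euclidean unit
sphere
\[
\Sigma_l=\{(x,z);\ |x|=\cos(l\alpha),\ |z|=\sin(l\alpha)\},
\qquad l=0,\ldots,20 .
\]
Let $G_1$ be the union of the sets $\Sigma_l$ with odd $l$, and $G_2$
the union of those with even $l$. Every point of the sphere is at
angular distance at most $\alpha$ from each of the two sites.
Moreover $\dist(G_1,G_2)\geq\sin(\alpha/2)\geq\alpha/4$, by
Lemma~\ref{l:norm}(i).

Let $(R,S)$ be the extremal pair of $(G_1,G_2)$, and let
$(Y_1,Y_2)=(R_1,S_2)$. This is a zone diagram with closed regions.
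The orthogonal transformations of the variable $x$ preserve the norm
and both sites. Since the extremal pair is unique, they preserve
$Y_1$ and $Y_2$.

By Lemma~\ref{l:basic}(ii), $Y_j$ contains the Euclidean
$(\alpha/16)$-neighborhood of $G_j$. Hence, for every $\omega$ with
$|\omega|=1$,
\begin{equation}\label{f:beyond}
\sup_{y\in Y_j}\pscal{\omega}{y}\geq\cos\alpha+\frac{\alpha}{16}
>1\geq\max_{q\in G_1\cup G_2}\pscal{\omega}{q},\qquad j=1,2.
\end{equation}
Suppose that some $Y_i$ is unbounded, and take $\xi_l\in Y_i$ with
$\|\xi_l\|\to\infty$ and $\xi_l/\|\xi_l\|\to u$. Since the norm is
smooth, $\|\xi_l-y\|-\|\xi_l\|\to -f_u(y)$ uniformly for $y$ in
bounded sets. For $y\in Y_{3-i}$ we have
$\dist(\xi_l,G_i)\leq\|\xi_l-y\|$, so in the limit
$f_u(y)\leq\max_{G_i}f_u$. This contradicts (\ref{f:beyond}).

Thus $Y_1$ and $Y_2$ are compact. Let $\rho>0$ be the maximum of
$|x|$ on $Y_2$. After a vertical translation of the whole
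configuration, the maximum is attained at a point with $z=0$. A
dilation then gives (\ref{f:obst}).
\end{proof}

We now define the segments. They lie in a fixed two-dimensional
subspace of $\R^{n-k}$, and they are indexed by the integers
$t\geq t_0:=1000$. Set
\begin{equation}\label{f:param}
\sigma_t=\frac{2}{t},\qquad
\delta_t=\frac{1}{t^2},\qquad
r_t=1+\frac{7}{t},\qquad
s_t=r_t+\delta_t\in(1,\,1.01).
\end{equation}
Choose a Euclidean unit vector $e_{t_0}$, and let $e_{t+1}$ be
obtained from $e_t$ by the counterclockwise rotation of angle
$\arccos\sigma_t$. Then
\begin{equation}\label{f:angles}
\pscal{e_t}{e_{t+1}}=\sigma_t,\qquad
\pscal{e_t}{e_{t+2}}\leq -0.99 .
\end{equation}
Starting from $b_{t_0}=0$, define recursively
\begin{equation}\label{f:chain}
p_t=b_t-s_t e_t,\qquad
a_t=b_t-\delta_t e_t=p_t+r_t e_t,\qquad
b_{t+1}=a_t-r_t e_{t+1}.
\end{equation}
Thus $a_t$ is the point of the ray $\{p_t+\lambda e_t;\ \lambda\geq0\}$
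which is equidistant from $p_t$ and $b_{t+1}$, and $b_t$ lies slightly
beyond $a_t$ on this ray. Let $I_t=[p_t,a_t]$.

\begin{lemma}\label{l:chain}
For $t,t'\geq t_0$ the following hold.
\begin{itemize}
\item[(i)]
If $t'\in\{t-3,\,t-1,\,t+1\}$, then $|b_t-x|\geq s_t$ for every
$x\in I_{t'}$.
\item[(ii)]
If $t'\in\{t-2,\,t-1\}$, then $|b_t-p_{t'}|\geq 1.4$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $t\geq t_0$ we have
\begin{equation}\label{f:num}
\delta_{t+1}\geq(1-\sigma_t)\,\delta_t,\qquad
r_t\sqrt{1-\sigma_t^2}\geq s_{t+1}.
\end{equation}
The first inequality amounts to $(1+1/t)^{-2}\geq 1-2/t$. For the
second one, observe that $r_t\sqrt{1-\sigma_t^2}\geq r_t-5/t^2$,
whereas $r_t-r_{t+1}\geq 6/t^2$.

(i) If $x\in I_{t+1}$, then by (\ref{f:chain}) and (\ref{f:num})
\[
\pscal{b_t-x}{e_{t+1}}\geq\pscal{b_t-a_{t+1}}{e_{t+1}}
=\sigma_t\delta_t+r_t+\delta_{t+1}\geq s_t .
\]
The Euclidean distance from $b_t=a_{t-1}-r_{t-1}e_t$ to the line
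containing $I_{t-1}$ equals $r_{t-1}(1-\sigma_{t-1}^2)^{1/2}$, which
is at least $s_t$ by (\ref{f:num}). Finally, a point of $I_{t-3}$ has
the form $x=a_{t-3}-\mu e_{t-3}$ with $\mu\geq 0$, and
\[
x-b_t=-\mu\, e_{t-3}+(r_{t-3}+\delta_{t-2})\,e_{t-2}
+(r_{t-2}+\delta_{t-1})\,e_{t-1}+r_{t-1}\,e_t .
\]
By (\ref{f:angles}), each of the four terms has a nonnegative scalar
product with $e_{t-1}$. Hence
$\pscal{x-b_t}{e_{t-1}}\geq r_{t-2}\geq s_t$.

(ii) We have $|b_t-p_{t-1}|=r_{t-1}|e_{t-1}-e_t|\geq 1.4$. Moreover
\[
b_t-p_{t-2}=r_{t-2}\,(e_{t-2}-e_{t-1})-\delta_{t-1}e_{t-1}-r_{t-1}e_t ,
\]
so that $\pscal{b_t-p_{t-2}}{e_{t-2}}\geq 1.9$ by (\ref{f:angles}).
\end{proof}

\section{Two sites with two zone diagrams}

We keep the notation of the previous section. Let
$\zeta_1,\ldots,\zeta_k$ be the standard basis of $\R^k$, and put
\[
H=10^{-3},\qquad h=\frac{H}{2\sqrt{k}},\qquad \theta=\frac{h}{100},
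\qquad \mathcal{V}=\{\pm h\zeta_1,\ldots,\pm h\zeta_k\}.
\]
Let $G_1$, $G_2$, $Y_1$, $Y_2$ and $\rho$ be given by
Lemma~\ref{l:obst} for this value of $\theta$. For $t\geq t_0$ and
$v\in\mathcal{V}$ we define the points of $\R^n$
\[
\bar p_t=(p_t,\,t\zeta_1),\qquad
\bar b_t=(b_t,\,(t-1)\zeta_1),\qquad
c_{t,v}=(p_t-\rho e_t,\,t\zeta_1+v).
\]
We write $t\equiv i$ if $t$ and $i$ have the same parity. The two
sites are
\begin{equation}\label{f:sites}
P_i=\{\bar p_t;\ t\equiv i\}\ \cup
\bigcup_{t\equiv i,\ v\in\mathcal{V}}(c_{t,v}+G_1)\ \cup
\bigcup_{t\not\equiv i,\ v\in\mathcal{V}}(c_{t,v}+G_2),
\qquad i=1,2 .
\end{equation}
Any two of the points $\bar p_t$, $c_{t,v}$ have vertical components
which differ by at least $h$. By Lemma~\ref{l:norm}(i),
\begin{equation}\label{f:apart}
\textrm{the points $\bar p_t$, $c_{t,v}$ have mutual distances at
least $80\,\theta$.}
\end{equation}
In particular $P_1$ and $P_2$ are closed sets, and
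$\dist(P_1,P_2)>0$.

\begin{theorem}[Non-uniqueness]\label{t:nonuniq}
Let $n\geq 3$ and $1\leq k\leq n-2$, and let $\R^n$ carry the smooth
norm defined by $(\ref{f:K})$. Then the sites $P_1$, $P_2$ defined in
$(\ref{f:sites})$ have at least two different zone diagrams.
\end{theorem}

The theorem will follow from Lemma~\ref{l:double}(ii), applied to the
pair $L\succeq P$ given by
\[
L_i=\{\bar p_t,\,\bar b_t;\ t\equiv i\}\ \cup
\bigcup_{t\equiv i,\ v\in\mathcal{V}}(c_{t,v}+Y_1)\ \cup
\bigcup_{t\not\equiv i,\ v\in\mathcal{V}}(c_{t,v}+Y_2),
\qquad i=1,2 .
\]
We first need an upper bound for $U:=\Dom L$. For $t\equiv i$ let
$C_t=\dom(\{\bar p_t\},L_{3-i})$. Since $(Y_1,Y_2)$ is a zone
diagram of $(G_1,G_2)$, we have
\[
\dom(c_{t,v}+G_m,\ c_{t,v}+Y_{3-m})=c_{t,v}+Y_m,\qquad m=1,2 .
\]
Sorting the points of $U_i$ according to the piece of $P_i$ which
contains a nearest point, we obtain
\begin{equation}\label{f:U}
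U_i\subseteq\bigcup_{t\equiv i}C_t\ \cup
\bigcup_{t\equiv i,\ v\in\mathcal{V}}(c_{t,v}+Y_1)\ \cup
\bigcup_{t\not\equiv i,\ v\in\mathcal{V}}(c_{t,v}+Y_2).
\end{equation}
The sets $C_t$ are controlled by the boxes $Q_t$ and the fins
$\Lambda_t$ defined by
\[
\begin{split}
Q_t&=\bar p_t+\{(x,z);\ |x|\leq H,\ |z|\leq H\},\\
\Lambda_t&=\bar p_t+\{(\lambda e_t,z);\ |z|\leq\lambda\leq r_t\}.
\end{split}
\]
Note that $Q_t$ contains $c_{t,v}+Y_1$ and $c_{t,v}+Y_2$ for every
$v\in\mathcal{V}$, and that the horizontal projection of $\Lambda_t$
is the segment $I_t$.

\begin{lemma}\label{l:fin}
For every $t\geq t_0$ we have $C_t\subseteq Q_t\cup\Lambda_t$.
\end{lemma}

\begin{proof}
Let $t\equiv i$ and $\bar p_t+(x,z)\in C_t\setminus Q_t$. Let $a$ be
the Euclidean distance from $x$ to the sphere
$\mathcal{S}\subset\R^{n-k}$ with center $-\rho e_t$ and radius
$\rho$. This sphere passes through the origin, so that $a\leq|x|$.
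Equality holds only if $x=\lambda e_t$ for some $\lambda\geq-\rho$.
By (\ref{f:obst}), the set $L_{3-i}$ contains
$\bar p_t+(\mathcal{S}\times\{v\})$ for every $v\in\mathcal{V}$.
Hence
\begin{equation}\label{f:block}
N(|x|,|z|)\leq N(a,|z-v|)\qquad\forall v\in\mathcal{V}.
\end{equation}
We claim that
\begin{equation}\label{f:tie}
|z|\leq|x|,\qquad a=|x| .
\end{equation}

Suppose first that $|z|>\sqrt{k}\,h/2$. There is $v\in\mathcal{V}$
with $\pscal{z}{v}\geq h|z|/\sqrt{k}>h^2/2$, and so $|z-v|<|z|$. If we
had $|z|>|x|$, parts (ii) and (iii) of Lemma~\ref{l:norm} would give
$N(a,|z-v|)\leq N(|x|,|z-v|)<N(|x|,|z|)$, against (\ref{f:block}).
Thus $|z-v|<|z|\leq|x|$.

Suppose next that $|z|\leq\sqrt{k}\,h/2=H/4$. Since the point is not
in $Q_t$, we have $|x|>H$. Then $|z|\leq|x|$ and $|z-v|\leq|x|$ for
every $v\in\mathcal{V}$.

In both cases $|z|\leq|x|$, and for some $v\in\mathcal{V}$ we have
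$N(|x|,|z-v|)=|x|=N(|x|,|z|)$. Then (\ref{f:block}) and
Lemma~\ref{l:norm}(ii) force $a=|x|$, and (\ref{f:tie}) is proved.

Since the point is not in $Q_t$, (\ref{f:tie}) gives $|x|>H>\rho$.
Therefore $x=\lambda e_t$ with $\lambda=|x|\geq|z|$. Finally,
$\bar b_{t+1}$ belongs to $L_{3-i}$, and
$\bar b_{t+1}-\bar p_t=(r_t(e_t-e_{t+1}),\,0)$. By
Lemma~\ref{l:norm}(ii),
\[
|\lambda e_t|\leq|\lambda e_t-r_t(e_t-e_{t+1})| .
\]
Squaring, we get
$2\lambda r_t(1-\sigma_t)\leq 2r_t^2(1-\sigma_t)$, that is,
$\lambda\leq r_t$.
\end{proof}

\begin{prop}\label{p:sub}
We have $L\preceq\Dom U$.
\end{prop}

\begin{proof}
Let $\xi\in L_i$. We have to show that $\|\xi-y\|\geq d_i(\xi)$ for
every $y\in U_{3-i}$. This is obvious if $\xi=\bar p_t$, and two
cases remain.

\smallskip\noindent
\textsl{Case 1: $\xi\in c_{t,v}+Y_m$, where
$c_{t,v}+G_m\subseteq P_i$.}
In this case
\[
d_i(\xi)\leq\dist(\xi,\,c_{t,v}+G_m)\leq 2\theta .
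\]
By (\ref{f:U}), the point $y$ lies in $c_{t,v}+Y_{3-m}$, in an
obstacle with a different center, or in some $C_{t'}$ with
$t'\not\equiv i$. In the first situation
$\|\xi-y\|\geq\dist(\xi,c_{t,v}+G_m)$, because $(Y_1,Y_2)$ is a zone
diagram. In the second one $\|\xi-y\|\geq 78\,\theta$ by
(\ref{f:apart}). In the third one
$\|y-\bar p_{t'}\|\leq\|y-\xi\|$, since $\xi\in L_i$, and therefore
\[
\|\xi-y\|\geq\tfrac12\,\|\xi-\bar p_{t'}\|\geq 39\,\theta .
\]

\smallskip\noindent
\textsl{Case 2: $\xi=\bar b_t$, where $t\equiv i$.}
Here $d_i(\xi)\leq\|\bar b_t-\bar p_t\|=N(s_t,1)=s_t$. Assume that
some $y=(x,z)\in U_{3-i}$ satisfies $\|\bar b_t-y\|<s_t$. By
Lemma~\ref{l:norm}(i),
\begin{equation}\label{f:near}
|x-b_t|<s_t<1.01,\qquad |z-(t-1)\zeta_1|<1.22 .
\end{equation}
By (\ref{f:U}) and Lemma~\ref{l:fin} there are three possibilities.
\begin{itemize}
\item[(a)]
$y\in c_{t,v}+Y_2$ for some $v\in\mathcal{V}$. Then
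$|x-(p_t-\rho e_t)|\leq\rho$ by (\ref{f:obst}). Since
$|b_t-(p_t-\rho e_t)|=s_t+\rho$, we get $|x-b_t|\geq s_t$.
\item[(b)]
$y\in Q_{t'}$ for some $t'\neq t$. The second inequality in
(\ref{f:near}) forces $t'\in\{t-2,\,t-1\}$. Then
$|x-b_t|\geq 1.4-H$ by Lemma~\ref{l:chain}(ii).
\item[(c)]
$y\in\Lambda_{t'}$ for some $t'\not\equiv t$. Since
$|z-t'\zeta_1|<1.01$, the second inequality in (\ref{f:near}) gives
$|t'-(t-1)|<2.23$, so that $t'\in\{t-3,\,t-1,\,t+1\}$. As
$x\in I_{t'}$, we have $|x-b_t|\geq s_t$ by Lemma~\ref{l:chain}(i).
\end{itemize}
Each of them contradicts the first inequality in (\ref{f:near}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonuniq}]
Let $(R,S)$ be the extremal pair of $(P_1,P_2)$. By
Proposition~\ref{p:sub} and Lemma~\ref{l:double}(ii) we have
$L\preceq S$, and consequently $R=\Dom S\preceq\Dom L=U$. Since $t_0$
is even, $\bar b_{t_0}\in L_2\subseteq S_2$.

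On the other hand, the vertical component of $\bar b_{t_0}$ is
$(t_0-1)\zeta_1$. Hence this point lies in none of the boxes $Q_t$,
and in none of the fins $\Lambda_t$ with $t>t_0$. It does not lie in
$\Lambda_{t_0}$ either, because $s_{t_0}>r_{t_0}$. By (\ref{f:U}) and
Lemma~\ref{l:fin} we have $\bar b_{t_0}\notin U_2$, and so
$\bar b_{t_0}\notin R_2$.

Thus $R_2\neq S_2$, and the zone diagrams $(R_1,S_2)$ and $(S_1,R_2)$
given by Lemma~\ref{l:double} are different.
\end{proof}

\end{document}
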